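\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{A short proof of the inversion formula for the semiclassical scattering transform of the focusing Nonlinear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Tovbis and Venakides expressed the semiclassical limits of the direct and inverse scattering transforms for the focusing Nonlinear Schr\"odinger Equation (NLS) as a pair of Abel type transforms along a complex curve. We give a short proof of their inversion theorem under its original assumptions. The scattering data is the mean of the two boundary values of an explicit analytic function, and the inversion formula follows from one application of Cauchy's theorem. The same argument gives the second moment condition.

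\section{Introduction}\label{intro}

The focusing NLS
\[
i\varepsilon q_t+\tfrac12\varepsilon^2q_{xx}+|q|^2q=0
\]
is solved by the scattering transform of Zakharov and Shabat \cite{ZS}. In the semiclassical limit $\varepsilon\to0$ (see \cite{KMM}, \cite{TVZ}) the scattering data is represented by its leading order term, a function $f_0(z)$ of the spectral parameter. The initial data $A(x)e^{iS(x)/\varepsilon}$ is represented by the curve
\[
\alpha(x)=a(x)+ib(x)=-\tfrac12S'(x)+iA(x),\qquad x\in\R,
\]
in the upper halfplane. We denote this curve by $\Sigma$, its real endpoint $\alpha(+\infty)$ by $\mu_+$, and the function inverse to $\alpha$ by $x(z)$, $z\in\Sigma$.

The {\it main arc} $\gamma_x$ consists of $\alpha([x,\infty))$, its complex conjugate and the point $\mu_+$. It is oriented from $\overline{\alpha(x)}$ to $\alpha(x)$, and the subscripts $+$ and $-$ denote boundary values from the left and from the right. Let
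\[
R(x,z)=\sqrt{(z-\alpha(x))(z-\overline{\alpha(x)})}
\]
be the branch that is analytic in $\C\setminus\gamma_x$ and satisfies $R(x,z)\sim-z$ as $z\to\infty$. At $t=0$ the initial data is recovered from $f_0$ through the {\it moment condition}
\begin{equation}\label{ftox}
x=\frac1{\pi i}\int_{\gamma_x}\frac{f_0'(\zeta)}{R_+(x,\zeta)}\,d\zeta .
\end{equation}
The main result of Tovbis and Venakides (\cite{TV}, Theorem 2.1) is that \eqref{ftox} is solved by
\begin{equation}\label{xtof}
f_0(z)=\int_{x(z)}^{\infty}\bigl[z-\mu_++R(y,z)\bigr]\,dy+(z-\mu_+)\,x(z)+f_0(\mu_+),\qquad z\in\Sigma .
\end{equation}
Here $f_0(\mu_+)$ is an arbitrary real constant, and $f_0(\bar z)=\overline{f_0(z)}$. They write the integral in the variable $u=\alpha(y)$ and call \eqref{ftox}, \eqref{xtof} the {\it Abel--Hilbert (AH) transformations}.

The proof in \cite{TV}, the only one we know of, substitutes \eqref{xtof} into \eqref{ftox} and changes the order of integration. The inner integral is transformed by splitting a loop into three loops. The imaginary part is then moved through the outer integral, and an integration by parts and a second residue calculation finish the argument.

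The goal of this note is to show that the double integral need not be calculated. Replace $x(z)$ in \eqref{xtof} by the constant $x$. The resulting function $G$ is analytic off $\gamma_x$, and $G_++G_-=2f_0$ on $\gamma_x$. So, in outline, the proof is
\begin{equation}\label{outline}
\frac1{\pi i}\int_{\gamma_x}\frac{f_0'}{R_+}\,d\zeta
=\frac1{2\pi i}\oint\frac{G'}{R}\,d\zeta=G'(\infty)=x ,
\end{equation}
where the loop goes clockwise around $\gamma_x$. One only has to check that the boundary values exist and that the point $\mu_+$ contributes nothing.

The function $G$ is not new. It equals $2g+xz$, where $g$ is the $g$-function of Section 3 of \cite{TV}. Its jump relation is proved there (Theorem 3.2) for analytic initial data, by means of contours in the complex $x$-plane. Our observation is that this relation needs no analyticity, because the arcs $\gamma_y$ are nested, and that it yields the inversion theorem for all admissible $C^1$ data. Reading off moment conditions at infinity is standard for scalar Riemann--Hilbert problems (\cite{Ga}, \cite{DVZ}). The treatment of an Abel equation as a jump problem goes back to Carleman \cite{Ca}, and integrals over a nested family of cuts are familiar from \cite{LL} and \cite{BR}. No result of these works is used below.

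The complete proof is in Section \ref{proof}. Section \ref{conv} shows that the result does not depend on which of the usual meanings is given to the integral \eqref{ftox} at $\mu_+$. Section \ref{example} contains an example concerning the decay assumption.

\section{Proof of the inversion formula}\label{proof}

In this section we justify \eqref{outline}. The assumptions are those of \cite{TV}, written in the variable $y=x(u)$:
\begin{enumerate}
\item $\alpha\in C^1(\R)$, $b>0$, and $\alpha(y)\to\mu_+\in\R$ as $y\to+\infty$;
\item $\alpha$ is injective and $\alpha'\ne0$ on $\R$;
\item $\displaystyle\lim_{y\to+\infty}y\,(\alpha(y)-\mu_+)=0$ \ and \ $\displaystyle\int_0^\infty|\alpha(y)-\mu_+|\,dy<\infty$.
\end{enumerate}
They allow $\Sigma$ to have infinite length near $\mu_+$, so the integral \eqref{ftox} needs a definition, which \cite{TV} leaves implicit. We take the limit, as $r\to0$, of the integrals over $\gamma_x\cap\{|\zeta-\mu_+|>r\}$. This is the ordinary integral whenever the latter converges absolutely.

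\begin{theorem}[Tovbis--Venakides]\label{main}
Under assumptions 1--3, formula \eqref{xtof} defines a $C^1$ function on $\Sigma$, with
\begin{equation}\label{fprime}
f_0'(z)=x(z)+\int_{x(z)}^\infty\left[1+\frac{z-a(y)}{R(y,z)}\right]dy ,
\end{equation}
and \eqref{ftox} holds for every $x\in\R$.
\end{theorem}

\begin{proof}
We may assume that $\mu_+=0$ and $f_0(\mu_+)=0$. Fix $x\in\R$ and put
\[
k(y,z)=z+R(y,z),\qquad G(z)=xz+\int_x^\infty k(y,z)\,dy .
\]
Write $u=\alpha(y)$ and $\rho(y)=\max_{\gamma_y}|\zeta|$. By assumption 3, $\rho(y)=o(1/y)$. The binomial expansion of $R=-z\sqrt{1-u/z}\sqrt{1-\bar u/z}$ gives, with absolute constants,
\begin{equation}\label{far}
k=a(y)+O\bigl(|u|^2/|z|\bigr),\qquad k_z=O\bigl(|u|^2/|z|^2\bigr)\qquad\text{for }|z|\ge2\rho(y).
\end{equation}
For $\Im z\ge0$ we have $|z-a(y)|\le|z-\bar u|\le|z-u|+2|z|$. Since $R_z=(z-a(y))/R$, this gives
\begin{equation}\label{near}
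|k_z|\le2+\sqrt{\frac{2|z|}{|z-u|}}\qquad\text{for }\Im z\ge0 .
\end{equation}
The lower halfplane is covered by the symmetry $k(y,\bar z)=\overline{k(y,z)}$.

\medskip
{\it Step 1. The jump of $G$.}
Since $\gamma_y\subset\gamma_x$ for $y\ge x$, it follows from \eqref{far} and assumption 3 that $G$ is analytic in $\C\setminus\gamma_x$ and that $G'(z)=x+O(z^{-2})$ at infinity.

Let $s\ge x$. Near $s$ one of the functions $a,b$ has nonzero derivative and can serve as the variable of integration, so $\int_{s-\delta}^{s+\delta}|z-\alpha(y)|^{-1/2}dy=O(\sqrt\delta)$ uniformly in $z$. For the other $y\ge x$ the points $\alpha(y)$ stay away from $\alpha(s)$. By \eqref{far} and \eqref{near}, we may therefore let $z\to\alpha(s)$, from either side of $\gamma_x$, under the integral sign in $G$ and $G'$. Thus $G$ and $G'$ are continuous up to each side of $\gamma_x\setminus\{0\}$, and hence $G'_\pm$ is the derivative of $G_\pm$ along the arc.

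Now let $z=\alpha(s)$, $s>x$. If $y<s$, then $z$ lies on the cut $\gamma_y$, and the two boundary values of $R(y,z)$ cancel. If $y>s$, then $z\notin\gamma_y$, and they are equal. So
\begin{equation}\label{jump}
\tfrac12\bigl(G_+(z)+G_-(z)\bigr)=xz+(s-x)z+\int_s^\infty k(y,z)\,dy=f_0(z).
\end{equation}
Since $x$ is arbitrary, $f_0$ is well defined and $C^1$ on $\Sigma$. The same cancellation in $f_0'=\frac12(G'_++G'_-)$ gives \eqref{fprime}.

\medskip
{\it Step 2. Cauchy's theorem.}
Let $F(z)=G'(z)/R(x,z)$. By \eqref{jump} and symmetry,
\[
F_+-F_-=\frac{2f_0'}{R_+}\ \text{ on }\gamma_x\setminus\{0\},\qquad
F(z)=-\frac xz+O(z^{-2})\ \text{ as }z\to\infty ,
\]
and $F$ has at most inverse square root singularities at the ends of $\gamma_x$. By Sard's theorem, for almost every $r<|\alpha(x)|$ the circle $|z|=r$ meets $\gamma_x$ transversally, at finitely many points. Cauchy's theorem for the exterior of this circle, cut along $\gamma_x$, gives
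\begin{equation}\label{cauchy}
\frac1{\pi i}\int_{\gamma_x\cap\{|\zeta|>r\}}\frac{f_0'(\zeta)}{R_+(x,\zeta)}\,d\zeta
=x+\frac1{2\pi i}\oint_{|z|=r}F(z)\,dz ,
\end{equation}
where the circle is oriented counterclockwise. The left hand side is right-continuous in $r$, so the omitted radii do not affect its limit.

\medskip
{\it Step 3. The small circle.}
Since $1/R(x,z)$ is bounded near $z=0$, it remains to show that
\[
J(r)=\int_x^\infty\oint_{|z|=r}|k_z(y,z)|\,|dz|\,dy\to0\qquad\text{as }r\to0 .
\]
By \eqref{near} the inner integral is $O(r)$ uniformly in $y$, because $|re^{i\theta}-u|\ge r|\sin(\theta-\arg u)|$. Let $\delta>0$. If $r$ is small, then $\rho(y)\le\delta/(2y)\le r/2$ for all $y\ge\delta/r$, and \eqref{far} applies to these $y$. Hence, with an absolute constant $C$,
\[
J(r)\le C\int_x^{\delta/r}r\,dy+C\int_{\delta/r}^\infty\frac{\delta^2}{ry^2}\,dy=2C\delta-Crx .
\]
Letting $r\to0$ and then $\delta\to0$ completes the proof.
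\end{proof}

\begin{remark}
The function $(z-a(x))F(z)=-x+O(z^{-2})$ has no residue at infinity. Using it in place of $F$, we obtain the second moment condition
\[
\int_{\gamma_x}\frac{(\zeta-a(x))f_0'(\zeta)}{R_+(x,\zeta)}\,d\zeta=0
\]
under the same assumptions.
\end{remark}

\section{Convergence of the integral \eqref{ftox} at $\mu_+$}\label{conv}

In this section, which is not needed for Theorem \ref{main}, we consider the other usual meanings of the integral \eqref{ftox}. We keep the notation of the proof, with $\mu_+=0$.

\begin{remark}
If $\Sigma$ is a smooth arc up to its endpoint $0$, the integral converges absolutely. Indeed, $|\zeta|$ is then a parameter on $\Sigma$ near $0$, with $|d\zeta|$ comparable to $d|\zeta|$, and $\rho(y)=|u|$ for large $y$. Using \eqref{near} for $|\zeta|<2|u|$ and \eqref{far} elsewhere, we see that both boundary values of $k_z(y,\cdot)$ have norm $O(|\alpha(y)|)$ in $L^1(\gamma_x)$. By assumption 3, $G'_\pm$ and $f_0'$ belong to $L^1(\gamma_x)$.
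\end{remark}

One can also truncate the integral along the curve, rather than by a circle. This is the same thing if $|\alpha(y)|$ is eventually strictly decreasing. In general it gives the same value.

\begin{proposition}
Under assumptions 1--3,
\[
\lim_{s\to\infty}\frac1{\pi i}\int_{\gamma_x\setminus\gamma_s}\frac{f_0'(\zeta)}{R_+(x,\zeta)}\,d\zeta=x .
\]
\end{proposition}

\begin{proof}
For large $s$ let $z=\alpha(s)$, $r=|z|$ and $D=\{|\zeta|<2\rho(s)\}$. In \eqref{cauchy} replace the circle by a symmetric loop in $D$ that goes around $\gamma_s$ and crosses $\gamma_x$ only at $z$ and $\bar z$. By symmetry, we must show that $\Im\int_\ell F\,d\zeta\to0$, where $\ell$ is either of the two arcs of the loop that lead from $\R$ to $z$.

On $\ell$ the function $1/R(x,\cdot)$ coincides with a function $\phi$ that is analytic in $D$, real on $\R$ and bounded uniformly in $s$. So $\Im\int_\ell\phi\,d\zeta=O(r)$, and it remains to estimate the integral over $y\ge x$ of
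\[
e(y)=\Im\int_\ell\phi(\zeta)\,k_z(y,\zeta)\,d\zeta .
\]
Both branches of the integrand are real on $\R$, so the initial point of $\ell$ may slide along $\R$.

If $\rho(y)<r$, deform $\ell$ into an arc of $|\zeta|=r$ without crossing $\gamma_y$. These $y$ contribute $O(J(r))$. The other $y\ge x$ form a set of measure $o(1/r)$. For them we continue the integrand analytically; its only possible singularity in the upper half of $D$ is the branchpoint $u$. Deform $\ell$ into the segment $[0,z]$ if $u\notin D$, and into $[0,u]\cup[u,z]$ if $u\in D$. Since \eqref{near} holds for both branches, we get $e(y)=O(r)$ and $e(y)=O(r+|u|)$ respectively. Altogether,
\[
\int_x^\infty|e(y)|\,dy\le CJ(r)+o(1)+C\int_{\{y\ge x:\ \alpha(y)\in D\}}|\alpha(y)|\,dy\to0 .\qedhere
\]
\end{proof}

\section{Example}\label{example}

The integrability of $|\alpha-\mu_+|$ enters Section \ref{proof} only through the term $a(y)$ in \eqref{far}. So Theorem \ref{main} remains true if this part of assumption 3 is replaced by the convergence of $\int_0^\infty(a(y)-\mu_+)\,dy$. For instance, the theorem covers data with $\alpha(y)=i/(y\ln y)$ for large $y$.

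In this form of the theorem, the decay rate $o(1/y)$ cannot be replaced by $O(1/y)$. Let $\alpha(y)=i/y$ for $y\ge1$. Then \eqref{fprime} gives, for $s\ge1$,
\[
f_0'(i/s)=s+\int_s^\infty\Bigl(1-\frac y{\sqrt{y^2-s^2}}\Bigr)dy=0 ,
\]
so \eqref{ftox} fails for every $x\ge1$. Here the small circle in \eqref{cauchy} contributes exactly $-x$.

\end{document}
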